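# Gravitational redshift in free fall beyond the uniform field: an exact null result and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nobili and Anselmi (2026) showed that a light source and a detector released from rest in a uniform gravitational field register no frequency shift to second order. They argued that this null result is exact and left its tidal corrections open. We drop the assumptions of a uniform field, zero initial velocity and no non-gravitational forces. We study the quantity measured by Pound and Rebka, half the difference between the upward and downward shifts. For two neighbouring bodies in any spacetime, under any forces, we derive a covariant formula for it with an error of fifth order in their separation. We then prove that it vanishes exactly for any two freely falling bodies in every spacetime of constant curvature. No other spacetime has this property, even if only bodies released at relative rest are tested. For bodies dropped from rest in a static vacuum field, the null result holds only if the field is uniform.

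## I. Introduction

In a uniform gravitational field, a source and a detector held at different heights register the redshift predicted by Einstein. If they are dropped together from rest, the shift disappears. Real fields are not uniform, and real bodies are never released with exactly equal velocities, so one must ask how much of this null result survives.

Asenbaum, Overstreet and Kasevich [1] (AOK hereafter) attributed the shift observed by Pound and Rebka [2] to the acceleration imparted by the supports, and suggested a test in free fall. Nobili and Anselmi [3] (NA hereafter) defended the gravitational interpretation. They predicted that the free-fall test would give zero through second order, and argued that the zero is exact. Their analysis assumes a uniform field (H1), universality of free fall (H2), no other forces (H3) and zero initial velocities (H4). They mention tides as a possible source of a nonzero result but do not compute them.

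Several results on non-uniform fields are known.

- Koop and Finn [4] and Congedo [5] expressed the time derivative of a one-way shift through the curvature along the ray.
- Puetzfeld, Obukhov and Lämmerzahl [6] expanded clock rates to second order in Fermi coordinates and showed how they determine the curvature.
- Two-way links that cancel the first-order Doppler effect are standard in post-Newtonian clock comparisons [7,8].
- Han [9] recently compared a signal with its echo in two-dimensional spacetimes. He obtained an exact defect, made of an acceleration term and the curvature integrated over the enclosed triangle.

Here we work in four dimensions and compare two signals that cross in flight. The ordinary tidal term then cancels for free bodies. In Sec. II we compute what remains, keeping only H2 (Result 1). In Sec. III we find all spacetimes in which the free-fall null result is exact (Result 2). To our knowledge both results are new. In Sec. IV we apply them to the Pound and Rebka experiment and to its free-fall version.

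## II. An analysis of the up and down shifts for arbitrary motion

We adopt the following assumptions.

- **A1.** Spacetime is a smooth, connected, four-dimensional Lorentzian manifold. No field equations are imposed.
- **A2.** Bodies 1 and 2 carry identical standard clocks along smooth, non-intersecting timelike worldlines. Their proper accelerations $a_1,a_2$ are arbitrary, and vanish in free fall.
- **A3.** Light follows null geodesics, and each exchange of signals takes place in a convex normal neighbourhood.

We use signature $(-+++)$ and set $c=1$ until Sec. IV. The tidal operator $E_u$ of a unit timelike vector $u$ acts on $u^\perp$ by $x\cdot E_uy=R(u,x,u,y)$. The sign is such that geodesic deviation reads $\ddot J=-E_uJ$.

### The observable

A signal links a reading $s$ of clock 1 with a reading $t$ of clock 2. Put
$$T=\tfrac12(s+t),\qquad D=t-s .$$
Signals from 1 to 2 ("up") define a function $D=D_+(T)$. Signals from 2 to 1 ("down") define $D=D_-(T)$.

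We measure the redshift by $z=2(\nu_e-\nu_r)/(\nu_e+\nu_r)$, where $\nu_e$ and $\nu_r$ are the emitted and received frequencies. This agrees with the usual definition to first order. Since $\nu_e/\nu_r$ equals $dt/ds$ upward and $ds/dt$ downward,
$$z_\uparrow=D_+',\qquad z_\downarrow=-D_-' .$$

We pair the two signals that have the same $T$. Equivalently, each body waits the same proper time $\ell=\frac12(D_+-D_-)$ between sending and receiving, a condition that needs no prior synchronization. Pound and Rebka took the difference of the two directions, and we do the same:
$$Z\equiv\tfrac12(z_\uparrow-z_\downarrow)=b',\qquad b\equiv\tfrac12(D_++D_-). \tag{1}$$
The one-way shift is $z_\uparrow=Z+\ell'$.

The function $b$ is the offset between the clocks, so (1) covers photons and clocks at once. The statement $Z\equiv0$ is independent of the pairing rule. It says that, after one clock is reset by a constant, the reading at reception is the same function of the reading at emission in both directions. Milne [10] called such clocks congruent.

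### The general formula

To define neighbouring bodies, let $\Gamma(\tau,\rho)$ be any smooth family of timelike worldlines parametrized by proper time $\tau$. We require that $J=\partial_\rho\Gamma$ have a nonzero component $J_\perp$ orthogonal to the worldline $\rho=0$. Bodies 1 and 2 follow $\rho=-\epsilon/2$ and $\rho=+\epsilon/2$. Their separation, relative velocity and relative acceleration are then $O(\epsilon)$, while their common acceleration need not be small.

Join the events $s$ and $t$ by a geodesic with affine parameter $\mu\in[-\frac12,\frac12]$ and tangent $\xi$. Transport all vectors parallelly to its midpoint, where the curvature is evaluated. With $u_1,u_2$ the four-velocities and a dot denoting the covariant proper-time derivative, set
$$u=\tfrac12(u_1+u_2),\quad w=u_2-u_1,\quad a=\tfrac12(a_1+a_2),\quad \Delta a=a_2-a_1,\quad \dot a=\tfrac12(\dot a_1+\dot a_2).$$
For each $T$, let $D_0(T)$ be the value of $D$ at which $u\cdot\xi=0$, and let $h$ be the length of $\xi$ there.

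**Result 1.** *With all quantities evaluated at $D=D_0(T)$,*
$$Z=a\cdot\xi-\tfrac1{12}(\nabla_\xi R)(u,\xi,u,\xi)-\tfrac13R(u,\xi,w,\xi)+Z_s+O(\epsilon^5), \tag{2}$$
*uniformly on compact intervals of $T$. The term*
$$Z_s=\frac{a\cdot\xi}{12}\Big[3\,\Delta a\cdot\xi-3w^2-R(u,\xi,u,\xi)\Big]+\frac1{24}\frac{d}{dT}\Big[h^2(\dot a\cdot\xi-3\,a\cdot w)\Big] \tag{3}$$
*is of third order and vanishes in free fall.*

The proof has three steps.

*Step 1: locating the signals.* Let $\sigma(s,t)$ be Synge's world function [11] between the two events, that is, half their squared geodesic interval. Write $S(T,D,\epsilon)=2\sigma$. The signals are the zeros of $S$. The first variation formula gives $S_D=\sigma_t-\sigma_s=2u\cdot\xi$, so $D_0$ is a critical point of $S$, with critical value $h^2$.

The function $S$ is smooth and invariant under $(D,\epsilon)\to(-D,-\epsilon)$. Its Taylor series begins with $(D\,\partial_\tau\Gamma+\epsilon J)^2$. Hence $S(T,\epsilon d,\epsilon)/\epsilon^2$ is smooth and even in $\epsilon$, and at $\epsilon=0$ it equals
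$$J_\perp^2-(d-J\cdot\partial_\tau\Gamma)^2 .$$
This quadratic has two simple zeros and a nondegenerate maximum. By the implicit function theorem, $D_\pm$ and $D_0$ are smooth in $(T,\epsilon)$ and odd in $\epsilon$, and
$$x_\pm\equiv D_\pm-D_0=\pm h+O(\epsilon^3).$$

Reversing $\epsilon$ exchanges the bodies, so every term of (2) is odd in $\epsilon$. It therefore suffices to prove (2) with error $O(\epsilon^4)$.

Let $S_k=\partial_D^kS$ at $D_0$, so that $S_2=-2+O(\epsilon^2)$. Expand $S$ about $D_0$, subtract its values at the two zeros and divide by $x_+-x_-$. This gives
$$\tfrac12S_2(x_++x_-)+\tfrac16S_3(x_+^2+x_+x_-+x_-^2)=O(\epsilon^4).$$
The $S_4$ term has been absorbed in the remainder, because it contains the factor $x_++x_-=O(\epsilon^3)$. Thus
$$b=D_0+\tfrac1{12}S_3h^2+O(\epsilon^4). \tag{4}$$
The remainder is $\epsilon^4$ times a smooth function of $(T,\epsilon)$, so (4) may be differentiated in $T$. Differentiating $S_D(T,D_0)=0$ also gives
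$$D_0'=-S_{TD}/S_{DD}. \tag{5}$$

*Step 2: the second derivatives.* Here $D$ is small but otherwise arbitrary, and $\eta=|D|+|\epsilon|$. Move the two endpoints along their worldlines at constant rates $\kappa_1,\kappa_2$. The second variation formula reads
$$\kappa_1^2\sigma_{ss}+2\kappa_1\kappa_2\sigma_{st}+\kappa_2^2\sigma_{tt}=\int_{-1/2}^{1/2}\!\big[Y'^2-R(Y,\xi,Y,\xi)\big]d\mu+\kappa_2^2\,a_2\cdot\xi-\kappa_1^2\,a_1\cdot\xi ,$$
where $Y$ is the Jacobi field with end values $\kappa_1u_1$ and $\kappa_2u_2$.

In a parallel frame, $Y$ and $Y'$ differ by $O(\eta^2)$ from the linear interpolant $(\frac12-\mu)\kappa_1u_1+(\frac12+\mu)\kappa_2u_2$ and its derivative. The integral is stationary at $Y$ among fields with the same end values. Substituting the interpolant therefore changes it by $O(\eta^4)$.

Along the geodesic the curvature is $R+\mu\nabla_\xi R+O(\eta^2)$. Integrating, we obtain, up to $O(\eta^4)$,
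$$\begin{aligned}
\sigma_{tt}&=-1+a_2\cdot\xi-\tfrac13R(u_2,\xi,u_2,\xi)-\tfrac1{12}(\nabla_\xi R)(u_2,\xi,u_2,\xi),\\
\sigma_{ss}&=-1-a_1\cdot\xi-\tfrac13R(u_1,\xi,u_1,\xi)+\tfrac1{12}(\nabla_\xi R)(u_1,\xi,u_1,\xi),\\
\sigma_{st}&=-u_1\cdot u_2-\tfrac16R(u_1,\xi,u_2,\xi).
\end{aligned}$$

Now $S_{TD}=\sigma_{tt}-\sigma_{ss}$ and $S_{DD}=\frac12(\sigma_{tt}+\sigma_{ss})-\sigma_{st}$. Using $u_1\cdot u_2=-1-\frac12w^2$,
$$S_{TD}=2a\cdot\xi-\tfrac23R(u,\xi,w,\xi)-\tfrac16(\nabla_\xi R)(u,\xi,u,\xi)+O(\eta^4), \tag{6}$$
$$S_{DD}=-2-\tfrac12w^2+\tfrac12\Delta a\cdot\xi-\tfrac16R(u,\xi,u,\xi)+O(\eta^3). \tag{7}$$

*Step 3: the third derivative.* The remainder in (7) is smooth, so we may differentiate in $D$. Up to $O(\eta)$, the covariant $D$-derivatives of $\xi$, $w$ and $\Delta a$ are $u$, $a$ and $\dot a$. The curvature term contributes only $O(\eta^2)$, because $R(u,u,u,\xi)=0$. Finally, $u_i\cdot a_i=0$ implies $u\cdot\Delta a=-a\cdot w$. Therefore
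$$S_3=\tfrac12(\dot a\cdot\xi-3\,a\cdot w)+O(\epsilon^2). \tag{8}$$
Differentiating (4) and inserting (5)–(8) yields (2) and (3). ∎

As a check, consider two bodies at rest on a vertical in the metric $-N(y)^2dt^2+dy^2$. Their exact shift is $Z=2\tanh(\frac12\int\! A\,dy)$, with $A=N'/N$. Put $E=N''/N$, so that $A'=E-A^2$. The trapezoidal rule gives
$$Z=\tfrac12(A_1+A_2)h-\tfrac1{12}h^3\,(E'-2AE+3A^3)+O(h^5).$$
Equation (2), with $w=0$ and $\Delta a\cdot\xi\simeq h^2(E-A^2)$, gives the same expression.

## III. When is the free-fall shift exactly zero?

The case treated by NA is elementary. The uniform field is the flat metric $-(1+gy)^2dt^2+d\mathbf x^2$. Bodies released from rest at $t=0$ keep a constant value of the inertial coordinate $(y+1/g)\cosh gt$. They follow parallel straight lines, so $z_\uparrow=z_\downarrow=0$ exactly.

Any relative velocity along the line of sight destroys this one-way null result, through the term $\ell'$. The null result for $Z$ is much more robust.

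We say that two bodies are *released at relative rest*, with data $(O,u,n)$, under the following conditions. They start, with clocks set to zero, at distances $\pm\epsilon/2$ from the event $O$ along the geodesic with unit tangent $n\perp u$. Their initial velocities are the parallel transports of $u$. We say that these data *pass the null test* if $Z=o(\epsilon^3)$ for every $T$ in some interval $(0,T_0)$.

**Result 2.**

*(i) In a spacetime of constant curvature, $Z$ vanishes exactly for any two freely falling bodies, whatever their separation and velocities.*

*(ii) Conversely, suppose that at every event there is a nonempty open set of velocities $u$ that pass the null test for all $n$. Then spacetime has constant curvature.*

*(iii) In a static solution of $R_{ab}=0$, suppose that the static velocity alone passes the null test at every event and for all $n$. Then the field is uniform.*

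### Proof of (i)

For curvature $K\neq0$, realize spacetime locally as the quadric $X\cdot X=1/K$ in a flat five-dimensional space. For $K=0$, let $X$ be the Minkowski position vector. In both cases free bodies obey $\ddot X=KX$ and light rays are straight null lines.

The signals are thus zeros of $F(s,t)=[X_2(t)-X_1(s)]^2$, which is defined for all real $s,t$. Direct differentiation gives
$$F_{ss}=F_{tt}=KF-2 .$$
Hence $F_{TD}=\frac12(F_{tt}-F_{ss})=0$, and $F=P(T)+B(D)$ for some functions $P,B$.

The equation for $F_{tt}$ now separates and gives $B''=KB+C$, with $C$ constant. Its first integral is
$$B'^2=KB^2+2CB+\text{const}.$$
Paired signals satisfy $B(D_+)=B(D_-)=-P(T)$, so $|B'(D_+)|=|B'(D_-)|$.

On the other hand, $B'=F_D=(X_2-X_1)\cdot(\dot X_1+\dot X_2)$. The null vector $X_2-X_1$ is future directed for the up signal and past directed for the down signal. So $B'(D_+)$ and $B'(D_-)$ are nonzero and have opposite signs.

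Since $D_\pm'=-P'/B'(D_\pm)$, it follows that $D_+'+D_-'=0$, that is, $Z=0$. ∎

### Proof of (ii)

For release at relative rest, $J$ is the Jacobi field with $J(0)=n$ and $\dot J(0)=0$. It stays orthogonal to the central geodesic. Therefore $\xi=\epsilon J+O(\epsilon^2)$ and $w=\epsilon\dot J+O(\epsilon^2)$. By Result 1, passing the test means that
$$\tfrac1{12}(\nabla_JR)(u,J,u,J)+\tfrac13R(u,J,\dot J,J)=0 \tag{9}$$
for $0<T<T_0$. Letting $T\to0$ gives
$$(\nabla_nR)(u,n,u,n)=0 . \tag{10}$$

At each event, the pairs $(u,n)$ form a connected analytic manifold, and (10) holds on an open subset of it. So (10) holds for all pairs at all events, and the first term of (9) vanishes identically.

Differentiate the second term at $T=0$, using $\dot J(0)=0$ and $\ddot J(0)=-E_un$. We find
$$R(u,n,E_un,n)=0 , \tag{11}$$
which again extends to all pairs by analyticity.

**Lemma.** *A Lorentzian curvature tensor that satisfies (11) for all unit timelike $u$ and all $n\perp u$ has constant sectional curvature.*

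Condition (11) is the timelike case of the Jacobi-orthogonality of Andrejić and Lukić [12,13]. In Riemannian signature they showed that it makes the tidal eigenvalues independent of direction. In Lorentzian signature, such independence is known to force constant curvature [14]. We follow this route and give a direct proof for the case we need.

Let $x,y$ be unit eigenvectors of $E_u$ with different eigenvalues $\lambda,\lambda'$. For $n=x+ry$ we have $E_un=\lambda n+r(\lambda'-\lambda)y$. Insert this in (11), divide by $r$ and let $r\to0$:
$$R(u,x,y,x)=0 . \tag{12}$$

Take a connected open set of velocities on which $E_u$ has the largest possible number of distinct eigenvalues. There the eigenvalues and eigenspaces depend smoothly on $u$. When $u$ varies in a direction $y\perp u$, an eigenvalue $\lambda=R(u,x,u,x)$ changes at the rate $2R(u,x,y,x)$. Here $x$ may be any of its unit eigenvectors. The variation of $x$ does not contribute, since $E_ux=\lambda x$ and $x$ has fixed norm.

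If $y$ is an eigenvector with a different eigenvalue, this rate vanishes by (12). If $y$ is a unit eigenvector with eigenvalue $\lambda$, choose $x=y$ and it vanishes again. The eigenvalues are therefore constant on the open set. The coefficients of the characteristic polynomial are analytic in $u$, so the eigenvalues are the same for every $u$.

In particular, $R(u,x,u,x)$ is bounded over all orthonormal pairs. For orthonormal $u,x,y$, replace $u$ by $u\cosh\theta+y\sinh\theta$. Boundedness as $\theta\to\pm\infty$ requires $R(u\pm y,x,u\pm y,x)=0$. Adding the two equations gives
$$R(u,x,u,x)=-R(y,x,y,x).$$
The right side is symmetric in $x$ and $y$, so all eigenvalues of $E_u$ have a common value $-K$.

Thus $R(X,Y,X,Y)=K[X^2Y^2-(X\cdot Y)^2]$ for all timelike $X$. Being a polynomial identity, it holds for all $X$. This proves the Lemma.

By the contracted Bianchi identity, $K$ is the same at every event, which proves (ii). ∎

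Some range of velocities is needed in (ii). In any Friedmann universe, release with the comoving velocity gives $Z\equiv0$, because a reflection exchanges the two bodies. Part (iii) shows that in a static vacuum field one velocity is enough.

### Proof of (iii)

Write the metric as $-N^2dt^2+dl^2$. In this proof $\nabla_i$ is the covariant derivative of $dl^2$, and components are orthonormal. Put $g_i=\nabla_i\ln N$.

The vacuum equations state that the tidal tensor $E_{ij}=\nabla_i\nabla_jN/N$ is trace-free and equals the spatial Ricci tensor. Consequently
$$\nabla_iE_{ij}=0,\qquad \nabla_ig_j=E_{ij}-g_ig_j,$$
and the spatial Riemann tensor is $\delta_{ik}E_{jl}+\delta_{jl}E_{ik}-\delta_{il}E_{jk}-\delta_{jk}E_{il}$.

The static velocity is parallel along each time slice, so (10) becomes $\nabla_{(k}E_{ij)}=0$. Three-manifolds whose Ricci tensor obeys this condition were classified in [15], but we argue directly.

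Let $p_i=E_{ij}g_j$ and $q=g_ip_i$. The Ricci identity for $\nabla_iN$ gives
$$\nabla_kE_{ij}-\nabla_jE_{ik}=2(g_jE_{ik}-g_kE_{ij})+\delta_{ik}p_j-\delta_{ij}p_k .$$
Combined with $\nabla_{(k}E_{ij)}=0$, this yields
$$3\nabla_kE_{ij}=2g_iE_{jk}+2g_jE_{ik}-4g_kE_{ij}+\delta_{ik}p_j+\delta_{jk}p_i-2\delta_{ij}p_k . \tag{13}$$
Contracting (13) with $g_k$, and then instead with $g_i$, gives
$$3g_k\nabla_kE_{ij}=3(g_ip_j+g_jp_i)-4g^2E_{ij}-2q\,\delta_{ij},$$
$$\nabla_kp_j=(E^2)_{jk}+\tfrac23g^2E_{jk}-2g_kp_j+\tfrac13q\,\delta_{jk}.$$

Now apply $\nabla_i$ to (13). By the Ricci identity, the left side becomes $9(E^2)_{jk}-3|E|^2\delta_{jk}$. By the last two equations, the right side becomes
$$-3(E^2)_{jk}-\tfrac{16}3g^2E_{jk}+4(g_jp_k+g_kp_j)+\big(|E|^2-\tfrac83q\big)\delta_{jk}.$$
Equating them,
$$9(E^2)_{jk}+4g^2E_{jk}-3(g_jp_k+g_kp_j)+(2q-3|E|^2)\,\delta_{jk}=0 . \tag{14}$$

Suppose that $E\ne0$ on an open set, and diagonalize it at any point of that set. The off-diagonal components of (14) give $g_jg_k(\lambda_j+\lambda_k)=0$ for $j\neq k$.

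If $g_1g_2\neq0$, then $\lambda_2=-\lambda_1\ne0$ and $\lambda_3=0$, and hence $g_3=0$. The difference of the first two diagonal components then reads $2g^2\lambda_1=0$, which is impossible. So $g$ has at most one nonzero component, say $g_1$.

The first diagonal component now gives $|E|^2=3\lambda_1^2$. This implies $\lambda_1\neq0$ and $\lambda_2\ne\lambda_3$. The difference of the other two components gives $\lambda_1=\frac49g^2$. Throughout the open set we therefore have
$$g\neq0,\qquad p_i=\tfrac49g^2g_i,\qquad |E|^2=\tfrac{16}{27}g^4 .$$

Since $\nabla_kg^2=2p_k-2g^2g_k$, these relations imply $\nabla_k\ln|E|^2=-\frac{20}9g_k$. But contracting (13) with $E_{ij}$ gives
$$\tfrac32\nabla_k|E|^2=6E_{kj}p_j-4|E|^2g_k=-2|E|^2g_k ,$$
that is, $\nabla_k\ln|E|^2=-\frac43g_k$. This is a contradiction.

Hence $E=0$. Space is flat and $N$ is an affine function of position, which is the uniform field. ∎

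The Lemma has a further consequence. Reversing $w$ for a free pair isolates the term $R(u,\xi,w,\xi)$ in (2), for arbitrary $\xi,w\perp u$. If two curvature tensors give the same values of this term, their difference satisfies (11). Free-fall measurements of $Z$ therefore determine the Riemann tensor up to a term of constant curvature, and in vacuum they determine it completely.

## IV. What do the Pound and Rebka experiment and its free-fall version measure?

We restore $c$ and begin with the weak-field form of $Z$. It is not new in substance [7,8], but it provides a second check of (2) and is valid for long baselines.

In a Newtonian potential $U$, the clock rates are $d\tau_i/dt=1+(U_i-\frac12v_i^2)/c^2$. Let $\boldsymbol\xi=\mathbf x_2-\mathbf x_1$, and let a bar denote the mean over the two bodies. A signal linking body 1 at time $t-\theta/2$ with body 2 at time $t+\theta/2$ has
$$\theta=\pm h/c+\boldsymbol\xi\cdot\bar{\mathbf v}/c^2+O(c^{-3}).$$
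To order $c^{-2}$, therefore, $b=\tau_2(t)-\tau_1(t)+\boldsymbol\xi\cdot\bar{\mathbf v}/c^2$. The velocity terms cancel on differentiation. With $\ddot{\mathbf x}_i=\mathbf a_i-\nabla U_i$ we obtain two equivalent forms:
$$c^2Z=U_2-U_1+\boldsymbol\xi\cdot\overline{\ddot{\mathbf x}}
=\boldsymbol\xi\cdot\bar{\mathbf a}+\Big[U_2-U_1-\boldsymbol\xi\cdot\overline{\nabla U}\Big]. \tag{15}$$

The bracket is the combination that Overstreet, Asenbaum and Kasevich [16] found in the phase of a matter-wave interferometer. Its leading term, $-\frac1{12}\xi^i\xi^j\xi^k\partial_i\partial_j\partial_kU$, agrees with (2). For a vertical baseline outside a spherical mass, it equals $-GMh^3/(2r_1^2r_2^2)$.

**Bodies at rest.** The first form of (15) gives the potential difference, as NA maintain. The second gives the accelerometer term of AOK, plus the bracket. For $h=22.5$ m above a spherical, non-rotating Earth of radius $R_\oplus$, the bracket is a fraction $h^2/2R_\oplus^2\simeq6\times10^{-12}$ of the total. The correction $Z_s$ is a fraction of about $3\times10^{-21}$.

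The Pound and Rebka experiment thus confirmed Einstein's prediction, and the two descriptions agree far beyond its precision. However, NA's objection that reaction forces cannot account for the shift does not hold. Equation (2) involves only the force per unit mass on each body, and requires no non-gravitational field.

**Bodies in free fall.** After release from rest on a vertical, the tide separates the bodies with $\ddot h\simeq2gh/R_\oplus$. After a time $\tau$, the one-way shift is $2gh\tau/(cR_\oplus)$. It exceeds the entire Pound and Rebka shift once $\tau>R_\oplus/2c\simeq11$ ms. The one-way null result therefore does not describe a realistic drop.

The quantity $Z$ contains no such term. For radial fall in the Schwarzschild field, $w$ is parallel to $\xi$, and (2) reduces to
$$Z=-\frac{GM\,\mathcal E\,h^3}{2c^2r^4}+O(h^5), \tag{16}$$
where $\mathcal E$ is the conserved energy divided by the rest energy. Table I collects the results.

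**Table I.** One-way and up–down shifts. Numerical values are for $h=22.5$ m and a spherical, non-rotating Earth.

| Configuration | $z_\uparrow$ | $Z$ |
|---|---|---|
| At rest in the laboratory | $2.5\times10^{-15}$ | $2.5\times10^{-15}$ |
| Dropped from rest, uniform field | exactly 0 | exactly 0 |
| Free, any velocities, constant curvature | generally nonzero | exactly 0 |
| Dropped from rest, Earth, after 1 s | $2.3\times10^{-13}$ | $-1.5\times10^{-26}$ |

The last entry is tiny, but it is about 2500 times larger than the second-order terms $(gh/c^2)^2$ examined by NA. It grows as $h^3$, and reaches about $10^{-15}$ in magnitude for a 100 km vertical baseline in low Earth orbit.

This cancellation does not remove the sensitivity to new physics. Suppose that clock rates carried an anomalous factor $1+\alpha U/c^2$. The derivation of (15) would then add $\alpha(U_2-U_1)$ to $c^2Z$. A free-fall measurement of $Z$ is thus a null test of the redshift with the full signal $\alpha gh/c^2$.

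The two signals must be paired accurately. An error $\delta T$ contributes about $\ddot h\,\delta T/2c$, or $10^{-19}$ per microsecond on this baseline.

## V. Conclusions

The free-fall null result of NA extends well beyond their assumptions once both directions of the link are used. It holds to all orders, for arbitrary velocities, in flat, de Sitter and anti-de Sitter spacetime. No other spacetime has this property. In the setting NA considered, a drop from rest in a static vacuum field, their assumption of uniformity is necessary as well as sufficient.

In any other field, (2) gives the up–down shift through fourth order in the separation, for supported and free bodies alike. For free bodies only two curvature terms survive. One is the gradient of the tidal field, and the other couples the gravitomagnetic part of the curvature to the relative velocity.

Our results concern ideal clocks and geometrical optics, and the remainder in (2) is an asymptotic estimate without an explicit constant. In a real laboratory, nearby masses can produce a tidal gradient much larger than that of a spherical Earth. Their contribution must be evaluated from (2) or (15) for each site.
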